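\documentclass[12pt]{amsart}
\counterwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\cG}{\check G}
\newcommand{\cN}{\check N}
\newcommand{\cT}{\check T}
\newcommand{\ce}{\check e}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bGr}{\overline{\Gr}}
\DeclareMathOperator{\Gr}{Gr}
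\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Symmetric pairs and Mirkovi\'c--Vilonen cycles]{Quasi-split symmetric pairs and Mirkovi\'c--Vilonen cycles via affine Grassmannian $\mathrm{i}$slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a geometric Satake theorem for affine Grassmannian $\mathrm{i}$slices of even parity. For every quasi-split Satake diagram, we compute the top homology of the central fiber of the integrable system. It has the character of a sum, over the closed orbits of a dual symmetric subgroup $K$ on the flag variety, of modules induced from one irreducible representation of $K$. In types AI and AIII we lift the invariant part of this formula to an isomorphism of modules, with Chevalley generators acting by intersection with boundary divisors. The count comes from a formula of Macdonald type for ramified Galois symmetric spaces.
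\end{abstract}

\maketitle

\section{Introduction}

The geometric Satake correspondence builds the irreducible representations of a reductive group from cycles in the affine Grassmannian of its dual \cite{MV07}. Affine Grassmannian slices are Coulomb branches of quiver gauge theories \cite{BFN19}. In that language, the Mirkovi\'c--Vilonen cycles are components of the central fiber of an integrable system.

Much of this picture now exists for quivers with involution. Lu, Wang and Weekes introduced the $\mathrm{i}$slices, which are fixed loci in affine Grassmannian slices. They conjectured that the Coulomb branches of quivers with involution are normalizations of their top-dimensional components \cite{LWW}. Shifted twisted Yangians and shifted affine $\mathrm{i}$quantum groups map to the quantizations of such Coulomb branches \cite{SSX26,SSX26b,SSWX26}. The missing part is the Satake correspondence itself: which group, and which of its representations, do these varieties describe? This paper answers the question for $\mathrm{i}$slices.

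\medskip
\noindent\textbf{Central fibers.}
Let $G$ be a simple adjoint group and $\tau$ an involution of its Dynkin diagram, possibly the identity. For a dominant coweight $\nu$, we consider the $\mathrm{i}$slice with highest coweight $\nu+\tau\nu$ and shift $\mu+\tau\mu$, and its central fiber $\calF_\mu$. When $\tau=\mathrm{id}$ the Hamiltonian torus of the slice is replaced by a finite group, so hyperbolic localization is not available and we work with the whole fiber. We show that $\dim\calF_\mu\leq\langle\nu-\mu,\rho\rangle$. Let $H_\mu$ be the vector space spanned by the components of this dimension. It carries an action of a group $\Gamma$ of sign changes, with one sign for each fixed vertex.

\medskip
\noindent\textbf{The dual symmetric pair.}
Let $\theta$ be the involution of the dual group $\cG$ with $\theta(\ce_i)=-\ce_{\tau i}$, and let $K=\cG^\theta$. Put
\[
\Lambda=\nu+\rho^\vee-2\rho_K .
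\]
Theorem~\ref{thm:count} shows that, in every quasi-split type,
\begin{equation}\label{eq:intro}
\sum_\mu\dim H_\mu^\Gamma\,e^{\mu}
=\frac{e^{\nu-\Lambda}\,\ch V_K(\Lambda)}{\prod_{\beta}(1-e^{-\beta})},
\end{equation}
where $\beta$ runs over the weights of $\check{\mathfrak n}/\check{\mathfrak n}^\theta$. The theorem also determines the other isotypic components. The characters of $\Gamma$ that occur are indexed by the closed $K$-orbits on the flag variety of $\cG$, and each obeys a formula of the same shape. For $\tau=\mathrm{id}$, the denominator of \eqref{eq:intro} defines the partition function in Blattner's formula \cite{HS75}. The weight $\Lambda$ is then the Blattner parameter attached to the Harish-Chandra parameter $\nu$.

\medskip
\noindent\textbf{The module structure.}
Intersecting a component with its boundary at infinity defines operators $E_i$ on $H=\bigoplus H_\mu$. For $G=\PGL_n$, Theorem~\ref{thm:module} gives an isomorphism
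\[
H^\Gamma\;\cong\;\bigl(\C[\cN]\otimes V_K(\Lambda)\bigr)^{\cN^\theta}
\]
under which $E_i$ becomes $\ce_i$. Here $K=S(\GL_{\lceil n/2\rceil}\times\GL_{\lfloor n/2\rfloor})$ in type AI, and $K=\SO_n$ in type AIII. The latter is the type of the linear quivers in \cite{SSWX26}. The $\Gamma$-orbits of components thus give a basis of the induced module, in which the Chevalley generators have nonnegative integer matrices.

The scope is limited in three ways. We treat the $\mathrm{i}$slices whose dimension vector is even at the fixed vertices. Outside type A we prove the character formula, but not the module isomorphism. Finally, our results concern $\mathrm{i}$slices; their conjectural identification with Coulomb branches is neither used nor proved.

\medskip
\noindent\textbf{Geometric context and related work.}
The Satake correspondence was formulated for Coulomb branches in \cite[Conjecture~3.25]{BFN19}, and established in affine type A by Nakajima \cite{Nak18}. Sakellaridis and Wang constructed crystals from central fibers for a class of untwisted spherical varieties \cite{SW22}. The singularities of the twisted loop spaces that contain the $\mathrm{i}$slices are studied by Chen and Yi \cite{CY26}. To our knowledge, the components of the central fibers of $\mathrm{i}$slices have not been determined before.

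We count components by counting points over finite fields. The exact answer is Theorem~\ref{thm:macdonald}. Its proof follows the method of Casselman and Shalika \cite{CS80}, as adapted to symmetric and spherical varieties by Hironaka \cite{Hir99}, Offen \cite{Off04} and Sakellaridis \cite{Sak13}. Our quadratic extension is ramified, and this makes the Weyl group permute the characters of $\Gamma$. Spherical functions of binary hermitian forms were computed by Hironaka \cite{Hir89}. The unfolding in Appendix~\ref{app:paired} is modeled on the intertwining periods of Lapid and Rogawski \cite{LR03}. The description of Chevalley generators by boundary divisors is due to Ginzburg, Vasserot, and Baumann--Kamnitzer--Knutson \cite{Vas02,BKK21}.

The paper is organized as follows. Section~\ref{sec:fibers} introduces the central fibers and the dual symmetric pairs. Section~\ref{sec:count} counts points and components. Section~\ref{sec:module} constructs the module structure. Appendices~\ref{app:fixed} and~\ref{app:paired} contain the rank one calculations.

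\section{Central fibers of $\mathrm{i}$slices}\label{sec:fibers}

\subsection{Hermitian loops}
Let $G$ be a pinned simple adjoint group with maximal torus $T$, opposite unipotent subgroups $N$ and $N_-$, simple roots $\alpha_i$, and Weyl group $W$. Write $P=X_*(T)$, let $Q^\vee$ be the coroot lattice, and let $\rho,\rho^\vee$ be the half sums of the positive roots and coroots. Root subgroups are denoted by $u_\alpha$. Let $\tau$ be a diagram automorphism with $\tau^2=1$. A vertex $i$ is \emph{fixed} if $\tau i=i$, and \emph{paired} otherwise. The group $P_\tau=P/(1-\tau)P$ is torsion free, since $\tau$ permutes a basis of $P$. We use the same symbol for a coweight and its image in $P_\tau$.

Put $\calO=\C[[z]]$, $\calK=\C(\!(z)\!)$ and $\bar f(z)=f(-z)$. Let $\omega_0$ be the involution of $G$ with
\[
\omega_0(t)=\tau(t)^{-1}\quad(t\in T),\qquad \omega_0(u_{\alpha_i}(b))=u_{-\alpha_{\tau i}}(-b).
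\]
For $g\in G_\calK$ set $\omega(g)=\omega_0(\bar g)$ and $g^*=\omega(g)^{-1}$. The group $G_\calK$ acts on the set $X=\{g\mid g^*=g\}$ of \emph{hermitian} loops by $g\mapsto h^*gh$. For $\mu\in P$ put
\[
t_\mu=(z^\mu)^*z^\mu\in z^{\mu+\tau\mu}T .
\]

Fix a dominant $\nu\in P$ and put $\lambda=\nu+\tau\nu$. Let $\calG_\lambda$ be the closure of $G_\calO z^\lambda G_\calO$, and let
\[
X_\nu^\circ=\{n^*tn\mid n\in N_-(\calO),\ t\in X\cap z^\lambda T(\calO)\}\subset X\cap\calG_\lambda .
\]
Let $v$ be a lowest weight vector in the irreducible representation of lowest weight $-2\rho$, and $v^*$ the dual weight covector. In this representation, the matrix entries of an element $g\in\calG_\lambda$ have valuation at least $-\langle\lambda,2\rho\rangle$. Let $m(g)$ be the coefficient of $z^{-\langle\lambda,2\rho\rangle}$ in $\langle v^*,gv\rangle$.

\begin{lemma}\label{lem:gauss}
Let $g=n^*tn\in\calG_\lambda$, with $n\in N_-(\calK)$ and $t\in z^\kappa T(\calO)$. Then $\lambda-\kappa$ is a nonnegative rational combination of simple coroots. The poles of $n$ are bounded in terms of $\lambda$ and $\kappa$, and $n\in N_-(\calO)$ if $\kappa=\lambda$. Moreover, an element $g\in X\cap\calG_\lambda$ lies in $X_\nu^\circ$ if and only if $m(g)\neq0$.
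\end{lemma}
\begin{proof}
The first claim follows from the valuations of the lowest diagonal matrix coefficients of $g$ in all irreducible representations. Next, $gv=t^{-2\rho}\,n^*v$, and the orbit map $N\to Nv$ is a closed embedding. This gives the claims on $n$. If $m(g)\neq0$, then $g$ has a Gauss decomposition in $N(\calK)T(\calK)N_-(\calK)$. By uniqueness it has the form $n^*tn$ with $t$ hermitian, and $\langle\lambda-\kappa,\rho\rangle=0$ forces $\kappa=\lambda$. The converse is clear.
\end{proof}

\subsection{Central fibers}
In $\Gr=G_\calK/G_\calO$, consider the closed subset and the semi-infinite orbits
\[
Y=\{hG_\calO\mid h^*h\in\calG_\lambda\},\qquad S_\mu=N_-(\calK)z^\mu G_\calO/G_\calO .
\]
Let $Y^\circ\subset Y$ be the open subset where $m(k^*h^*hk)\neq0$ for some $k\in G$. We always assume $\mu\in\nu+Q^\vee+(1-\tau)P$, and we put
\[
\calF_\mu=Y\cap S_\mu\cong\{n\in N_-(\calK)/N_-(\calO)\mid n^*t_\mu n\in\calG_\lambda\},\qquad d(\mu)=\langle\nu-\mu,\rho\rangle .
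\]
We call $\mu$ the \emph{level}. By Lemma~\ref{lem:gauss}, $\calF_\mu$ is of finite type.

This variety is the central fiber of an $\mathrm{i}$slice. Indeed, let $\kappa=\mu+\tau\mu$. The slice $\overline{\mathcal W}{}^\lambda_\kappa$ consists of the products $n_+az^\kappa n_-$ in the closure of $G[z]z^\lambda G[z]$, where $n_+\in N[[z^{-1}]]$, $a\in T[[z^{-1}]]$ and $n_-\in N_-[[z^{-1}]]$ equal $1$ at $z=\infty$. For even $\kappa$, the $\mathrm{i}$slice of \cite{LWW} is its fixed locus under $*$. The integrable system records $a$. When $a=1$, the elements $n_\pm$ are polynomial in $z^{-1}$, and the fixed point condition reads $n_+=n_-^*$. Since $t_\mu=s^*z^\kappa s$ for some $s\in T$, the fiber over $a=1$ is $\calF_\mu$. If $\lambda-\kappa=\sum v_i\alpha_i^\vee$, our assumption on $\mu$ says that $v_i$ is even at each fixed vertex. In that case $d(\mu)=\frac12\sum v_i$.

We recall from \cite[Proposition~3.1]{MV07} that $\overline{S_\mu}=\bigsqcup_{\mu'\geq\mu}S_{\mu'}$. The boundary $\overline{S_\mu}\setminus S_\mu$ is the zero set of a section $s_\mu$ of an ample line bundle $\calL$.

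\begin{prop}\label{prop:dim}
We have $\dim\calF_\mu\leq d(\mu)$. Every component of dimension $d(\mu)$ meets $Y^\circ$. If $d(\mu)=0$ and $\calF_\mu\neq\varnothing$, then $\mu=\nu$ in $P_\tau$ and $\calF_\mu$ is a point.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:gauss}, $\calF_\mu$ is empty unless $d(\mu)\geq0$. The same lemma proves the last claim and shows that the point lies in $Y^\circ$. Let $Z\subset\calF_\mu$ be irreducible of positive dimension. Its closure $\overline Z\subset Y$ is projective, so $s_\mu$ vanishes on a nonempty hypersurface of $\overline Z$. Thus $\overline Z$ contains an irreducible $Z'\subset\calF_{\mu'}$ with $\dim Z'=\dim Z-1$ and $d(\mu')\leq d(\mu)-1$. Induction gives the bound. If $\dim Z=d(\mu)$, the induction ends at a point of $Y^\circ\cap\overline Z$. As $Y^\circ$ is open, it meets $Z$.
\end{proof}

Let $H_\mu$ be the complex vector space with basis the components of $\calF_\mu$ of dimension $d(\mu)$. In the coordinates $\alpha_i$,
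\[
T(\calK)^\omega=\prod_{i=\tau i}\{c\in\calK^\times\mid c\bar c=1\}\times\prod_{\{i\neq\tau i\}}\calK^\times .
\]
This group preserves $Y$. Its second factor identifies the spaces $H_\mu$ with a given image of $\mu$ in $P_\tau$. The identification is canonical, because $\calO^\times$ is connected. We put $H=\bigoplus_{\mu\in P_\tau}H_\mu$. The first factor acts through its component group
\[
\Gamma=\{t\in T\mid\alpha_i(t)=\pm1\text{ for fixed }i,\ \alpha_i(t)=1\text{ for paired }i\}.
\]
We write $H^\chi$ for the isotypic component of a character $\chi$ of $\Gamma$.

\subsection{The dual symmetric pairs}\label{sec:dual}
Let $\cG\supset\cT\cN$ be the pinned dual group, with Chevalley generators $\ce_i$. It is simply connected, and $P_\tau$ is the character lattice of the torus $\cT^\tau$. Write a character of $\Gamma$ as $\chi=\prod_{j=\tau j}\alpha_j^{m_j}$. We regard it as a character of $T$, and we put
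\[
\xi_\chi=\exp\Bigl(\pi\sqrt{-1}\bigl(\rho+\textstyle\sum m_j\alpha_j\bigr)\Bigr)\in\cT,\qquad
\theta_\chi=\Ad(\xi_\chi)\circ\tau,\qquad K_\chi=\cG^{\theta_\chi}.
\]
By Steinberg's theorem \cite{Ste68}, $K_\chi$ is connected and reductive. It has maximal torus $\cT^\tau$. Let $R_\chi$ be its set of positive roots, with half sum $\rho_\chi$, and let $R'_\chi$ be the multiset of weights of $\check{\mathfrak n}/\check{\mathfrak n}^{\theta_\chi}$. For $\chi=1$ we write $\theta$, $K$ and $\rho_K$; thus $\theta(\ce_i)=-\ce_{\tau i}$. For fixed $i$ we have $\theta_\chi(\ce_i)=-\chi(\alpha_i^\vee(-1))\ce_i$. We call $i$ \emph{compact} for $\chi$ if $\theta_\chi$ fixes $\ce_i$, and \emph{noncompact} otherwise.

The elements $\xi_\chi\tau$ are pairwise nonconjugate under $\cT$, as one sees by evaluating the $\tau$-fixed fundamental weights of $\cG$. The group $W^\tau$ permutes their $\cT$-conjugacy classes. To see this, let $s$ be the simple reflection of $W^\tau$ attached to $\{i,\tau i\}$. The formula $s_i(\xi)=\xi\cdot\alpha_i(\alpha_i^\vee(\xi))^{-1}$ shows that $s\chi=\chi\alpha_i$ if $i$ is fixed and noncompact. In all other cases $s(\xi_\chi)\in\xi_\chi\cdot(1-\tau)\cT$, so $s\chi=\chi$.

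The stabilizer of $\chi$ in $W^\tau$ is the Weyl group $W_\chi$ of $K_\chi$. Hence the orbit of the trivial character is $W^\tau/W_1$, which also indexes the closed $K$-orbits on the flag variety of $\cG$. For $\chi$ in this orbit, let $w_\chi$ be the unique element with $w_\chi\cdot1=\chi$ and $w_\chi R_1=R_\chi$.

Let $W^\tau$ act on the span of the symbols $e^\mu[\chi]$, $\mu\in P_\tau$, by
\begin{equation}\label{eq:sigma}
\sigma_w(e^\mu[\chi])=(-1)^{\#\{\beta\in R_\chi\,\mid\,w\beta\notin R_{w\chi}\}}\,
e^{w(\mu+\rho^\vee-\rho_\chi)-\rho^\vee+\rho_{w\chi}}[w\chi].
\end{equation}
We have $\sigma_w(\varphi D)=w(\varphi)\sigma_w(D)$ for $\varphi\in\C[P_\tau]$, so the action extends to rational functions. For a parameter $q$, put
\[
d_\chi=\frac{\prod_{\beta\in R_\chi}(1-q^{-1}e^{-\beta})}{\prod_{\alpha^\vee>0}(1-e^{-\alpha^\vee})}.
\]
Let $s$ be as above. Let $\alpha\in P_\tau$ be the image of $\alpha_i^\vee$, and $x=e^{-\alpha}$. Let $d_{\chi,s}$ be the part of $d_\chi$ that involves multiples of $\alpha$. There are four cases:
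\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
&\sigma_s(e^\mu[\chi])&d_{\chi,s}\\ \hline
i\text{ fixed, noncompact}&e^{s\mu-\alpha}[\chi\alpha_i]&1/(1-x)\\
i\text{ fixed, compact}&-e^{s\mu}[\chi]&(1-q^{-1}x)/(1-x)\\
\langle\alpha_i^\vee,\alpha_{\tau i}\rangle=0&-e^{s\mu-\alpha}[\chi]&(1-q^{-1}x)/(1-x)^2\\
\langle\alpha_i^\vee,\alpha_{\tau i}\rangle=-1&-e^{s\mu-3\alpha}[\chi]&(1-q^{-1}x)/(1-x)^2(1-x^2)
\end{array}
\end{equation}
Indeed, $s\rho^\vee-\rho^\vee$ equals $-\alpha,-\alpha,-2\alpha,-4\alpha$ in the four rows, and $s\rho_\chi-\rho_{s\chi}$ equals $0,-\alpha,-\alpha,-\alpha$. In the last row, $\theta_\chi$ acts by $-1$ on $[\ce_i,\ce_{\tau i}]$.

Finally, the weight
\[
\Lambda=\nu+\rho^\vee-2\rho_K
\]
is dominant for $K$. The reason is that a simple coroot of $K$ is a $\tau$-invariant sum of simple roots of $G$. It has height at least $2$, because no fixed vertex is compact for $\chi=1$.

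\section{Counting points and components}\label{sec:count}

\subsection{Constant terms}
All the objects of the first two subsections of Section~\ref{sec:fibers} are defined over $\mathbb Z[\frac12]$. We now work over $\Fq$, where $q\equiv1\pmod 4$ is a power of a large prime. Let $\eta$ be the quadratic character of $\Fq^\times$. For $\gamma\in\Gamma$, choose $a_\gamma\in T(\Fq)$ with $\eta(\alpha_i(a_\gamma))=\alpha_i(\gamma)$ for fixed $i$, and $\alpha_i(a_\gamma)=1$ for paired $i$. Every hermitian element of $T(\calK)$ is $T(\calO)$-equivalent to $a_\gamma t_\mu$ for a unique pair $(\mu,\gamma)\in P_\tau\times\Gamma$.

Let $\bfI=N_-(\calO)T(\calO)N(z\calO)$ be the Iwahori subgroup. For a compactly supported $\bfI$-invariant function $f$ on $X$, put
\[
\Phi_f(\mu,\gamma)=q^{\langle\mu,\rho\rangle}\sum_{n\in N_-(\calK)/N_-(\calO)}f(n^*a_\gamma t_\mu n).
\]
Expand in characters of $\Gamma$:
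\[
\sum_\mu\Phi_f(\mu,\gamma)e^\mu=\sum_\chi\Phi_\chi(f)\chi(\gamma),\qquad\Phi(f)=\sum_\chi\Phi_\chi(f)[\chi].
\]
By Lemma~\ref{lem:gauss}, the sums over $n$ are finite. Each $\Phi_\chi(f)$ lies in the integral domain of formal series whose support is bounded above. We expand the functions $d_\chi^{\pm1}$ in this ring.

\begin{prop}\label{prop:functional}
If $f$ is $G_\calO$-invariant, then $D(f)=\sum_\chi d_\chi^{-1}\Phi_\chi(f)[\chi]$ has finite support and is invariant under all $\sigma_w$.
\end{prop}
\begin{proof}
Let $s$ be attached to $\{i,\tau i\}$, and let $M$ be the corresponding Levi subgroup. Write $N_-=N_M\ltimes N^M$. For hermitian $g\in M(\calK)$, put
\[
f^M(g)=\sum_{u\in N^M(\calK)/N^M(\calO)}f(u^*gu).
\]
This function is $M(\calO)$-invariant and has compact support on each coset of the derived group. We have
\begin{equation}\label{eq:levi}
\Phi_f(\mu,\gamma)=q^{\langle\mu,\rho\rangle}\sum_{n\in N_M(\calK)/N_M(\calO)}f^M(n^*a_\gamma t_\mu n).
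\end{equation}
Appendices~\ref{app:fixed} and~\ref{app:paired} deduce from \eqref{eq:levi} the following statement.
\begin{equation}\label{eq:rankone}
\parbox{0.82\textwidth}{The series $\sum_\chi d_{\chi,s}^{-1}\Phi_\chi(f)[\chi]$ has finite support on each line parallel to $\alpha$, and is $\sigma_s$-invariant.}
\end{equation}
The factor $d_\chi/d_{\chi,s}$ involves no multiple of $\alpha$, and $s$ carries it to $d_{s\chi}/d_{s\chi,s}$. So $D(f)$ has the same two properties, for every $s$. In the coordinate $\mu+\rho^\vee-\rho_\chi$, its support is $W^\tau$-stable and bounded above. Hence it is finite.
\end{proof}

\subsection{A formula of Macdonald type}
The Iwahori--Hecke algebra acts on $\bfI$-invariant functions by
\[
(T_hf)(g)=\sum_{k\in\bfI h\bfI/\bfI}f(k^*gk).
\]
The elements $e^\nu=q^{-\langle\nu,\rho\rangle}T_{z^{-\nu}}$, for dominant $\nu$, generate together with their inverses the Bernstein subalgebra $\C[P]$. Let $\mathbf e$ be the idempotent that averages over $G_\calO$. We use Macdonald's formula in the following form; see \cite{HKP10} and \cite[\S5.5]{Mac03}. There are intertwiners $A_w$, with $A_1=1$ and $A_we^\nu=e^{w\nu}A_w$, such that
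\begin{equation}\label{eq:idempotent}
\mathbf e=\sum_{w\in W}b_wA_w,\qquad
b_1=\frac1{W(q^{-1})}\prod_{\alpha^\vee>0}\frac{1-q^{-1}e^{-\alpha^\vee}}{1-e^{-\alpha^\vee}} .
\end{equation}
Here $b_w$ lies in the localization of $\C[P]$ at the elements $1-e^{\alpha^\vee}$, and $W(q^{-1})$ is the Poincar\'e polynomial.

\begin{lemma}\label{lem:translate}
The map $\Phi$ is $\C[P]$-linear, and $T_{z^{-\nu}}\mathbf 1_{X_0^\circ}=\mathbf 1_{X_\nu^\circ}$ for dominant $\nu$.
\end{lemma}
\begin{proof}
The function $\mathbf 1_{X_0^\circ}$ is $\bfI$-invariant by Lemma~\ref{lem:gauss}. For dominant $\nu$, the cosets in $\bfI z^{-\nu}\bfI/\bfI$ are represented by $nz^{-\nu}$ with $n\in N_-(\calO)/z^{-\nu}N_-(\calO)z^\nu$. Combine this sum with the sum defining $\Phi$, and conjugate by $z^\nu$. The result is
\[
\Phi_{T_{z^{-\nu}}f}(\mu,\gamma)=q^{\langle\nu,\rho\rangle}\Phi_f(\mu-\nu,\gamma),
\]
which is the first claim. If $(nz^{-\nu})^*g\,nz^{-\nu}\in X_0^\circ$, then $g\in X_\nu^\circ$. Conversely, for $g=n_1^*tn_1\in X_\nu^\circ$ this condition means $n_1n\in z^{-\nu}N_-(\calO)z^\nu$. It holds for exactly one coset $n$.
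\end{proof}

Put $f_\nu=\mathbf e\,\mathbf 1_{X_\nu^\circ}$.

\begin{theorem}\label{thm:macdonald}
For every dominant $\nu$,
\[
q^{-\langle\nu,\rho\rangle}\sum_\chi d_\chi^{-1}\Phi_\chi(f_\nu)[\chi]
=\frac1{W(q^{-1})}\sum_{w\in W^\tau}\sigma_w\Bigl(e^\nu\prod_{\beta\in R_1'}(1-q^{-1}e^{-\beta})\,[1]\Bigr).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:translate} and \eqref{eq:idempotent},
\[
q^{-\langle\nu,\rho\rangle}\Phi(f_\nu)=\Phi(\mathbf e\,e^\nu\mathbf 1_{X_0^\circ})=\sum_{w\in W}b_w\,e^{w\nu}\,\Phi(A_w\mathbf 1_{X_0^\circ}).
\]
So the left side of the theorem equals $\sum_{w\in W}e^{w\nu}c_w$, with $c_w$ independent of $\nu$. Since $\Phi(\mathbf 1_{X_0^\circ})=e^0[1]$, we have
\[
c_1=b_1d_1^{-1}[1]=W(q^{-1})^{-1}\prod_{\beta\in R_1'}(1-q^{-1}e^{-\beta})\,[1].
\]

The maps $\nu\mapsto e^{w\nu}\in\C[P_\tau]$ are characters of the dominant monoid. They are pairwise distinct, as one sees by pairing with $\rho$. Hence they are linearly independent over any field containing $\C[P_\tau]$.

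If $w\notin W^\tau$, then $w$ does not preserve $(1-\tau)P\otimes\mathbb Q$. So there are dominant $\nu_1,\nu_2$ that are equal in $P_\tau$, while $w\nu_1\neq w\nu_2$ in $P_\tau$. We have $f_{\nu+\nu_1}=f_{\nu+\nu_2}$ for all dominant $\nu$, and linear independence gives $c_w=0$.

By Proposition~\ref{prop:functional}, $\sum_{w\in W^\tau}e^{w\nu}c_w$ is a $\sigma$-invariant Laurent polynomial for every dominant $\nu$. Cramer's rule shows that the $c_w$ are rational functions. Invariance and linear independence then give $c_w=\sigma_w(c_1)$.
\end{proof}

\subsection{The top homology}
Write $V_\chi(\Lambda')$ for the irreducible $K_\chi$-module of highest weight $\Lambda'$, and $V_K=V_1$.

\begin{theorem}\label{thm:count}
Let $G$ be any simple adjoint group, $\tau$ any diagram automorphism with $\tau^2=1$, and $\nu$ any dominant coweight. Then $H^\chi=0$ unless $\chi\in W^\tau\cdot1$. For such $\chi$,
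\[
\sum_{\mu\in P_\tau}\dim H^\chi_\mu\;e^\mu
=e^{2\rho_\chi-\rho^\vee}\,\frac{\ch V_\chi(w_\chi\Lambda)}{\prod_{\beta\in R'_\chi}(1-e^{-\beta})}.
\]
\end{theorem}
\begin{proof}
Fix $\mu$. For a large prime $p$, reduction modulo $p$ preserves the dimensions of $\calF_\mu$ and $\calF_\mu\setminus Y^\circ$, and the $\Gamma$-set of top-dimensional components. Let $q$ run over the powers of $p$ with $q\equiv 1\pmod 4$ such that these components are defined over $\Fq$.

Choose $s\in T(\overline{\mathbb F}_q)$ with $s^*=s$, $s^2=a_\gamma$ and $\mathrm{Frob}(s)=\gamma s$. The map $n\mapsto sns^{-1}$ identifies the rational cosets $n$ such that $n^*a_\gamma t_\mu n\in\calG_\lambda$ with the points of $\calF_\mu$ fixed by $\gamma\circ\mathrm{Frob}$.

The function $f_\nu$ vanishes outside $\calG_\lambda$. For $g\in X\cap\calG_\lambda$, Lemma~\ref{lem:gauss} shows that $f_\nu(g)$ is the proportion of rational points $k$ of the flag variety $G_\calO/\bfI$ with $m(k^*gk)\neq0$. Now $k\mapsto m(k^*gk)$ is a section of a fixed line bundle. Hence $f_\nu=1+O(q^{-1})$ uniformly at the points of $Y^\circ$, and $f_\nu=0$ elsewhere. By Proposition~\ref{prop:dim} and the Lang--Weil estimate,
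\[
q^{-\langle\nu,\rho\rangle}\Phi_{f_\nu}(\mu,\gamma)=\tr(\gamma,H_\mu)+O(q^{-1/2}).
\]
Letting $q\to\infty$ in Theorem~\ref{thm:macdonald}, coefficient by coefficient, we obtain
\[
\sum_{\chi,\mu}\dim H_\mu^\chi\,e^\mu[\chi]=\frac{\sum_{w\in W^\tau}\sigma_w(e^\nu[1])}{\prod_{\alpha^\vee>0}(1-e^{-\alpha^\vee})}.
\]
The terms contributing to $[\chi]$ are those with $w=uw_\chi$ and $u\in W_\chi$. By \eqref{eq:sigma}, their sum is
\[
e^{\rho_\chi-\rho^\vee}\sum_{u\in W_\chi}\operatorname{sgn}(u)\,e^{u(w_\chi\Lambda+\rho_\chi)},
\]
where the sign is that of the Weyl group $W_\chi$. The denominator is the product over $R_\chi\sqcup R'_\chi$. The theorem follows from the Weyl character formula for $K_\chi$.
\end{proof}

The image of every simple coroot occurs in $R_1'$. Therefore $\dim\calF_\mu=d(\mu)$ whenever $\nu-\mu$ is a sum of simple coroots in $P_\tau$.

\section{The module structure in type A}\label{sec:module}

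In this section $G=\PGL_n$, the ground field is $\C$, and $\calL$ is the determinant line bundle, that is, the ample generator on each component of $\Gr$.

\subsection{Boundary operators}
Let $Z$ be a component of $\calF_\mu$ of dimension $d(\mu)$. By Proposition~\ref{prop:dim}, each component of the divisor of $s_\mu$ on $\overline Z$ has level $\mu+\alpha_i^\vee$ for some $i$. We define $E_i$ by
\begin{equation}\label{eq:boundary}
\operatorname{div}(s_\mu|_{\overline Z})=\sum_i\overline{E_iZ},\qquad E_iZ\in H_{\mu+\alpha_i^\vee}.
\end{equation}
These operators commute with $T(\calK)^\omega$, so they act on $H$. Define the \emph{character} $\ch Z$ to be the functional on words whose value at $\ce_{i_d}\cdots\ce_{i_1}$ is the component of $E_{i_d}\cdots E_{i_1}Z$ in $H_\nu=\C$. The map $\ch$ is $\Gamma$-invariant.

We regard $\C[\cN]$ as the graded dual of $U(\check{\mathfrak n})$, and hence as a space of functionals on words. The Lie algebra acts on it by right translation, so $\langle u,\ce_i\varphi\rangle=\langle u\ce_i,\varphi\rangle$. By construction, $\ch$ intertwines $E_i$ with the same operation on functionals.

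Let $S_b^+=N(\calK)z^bG_\calO/G_\calO$. We use the following results of \cite{MV07} and \cite{BKK21}; see also \cite{Vas02}.
\begin{itemize}
\item[(S1)] For dominant $\zeta$, the variety $\bGr_\zeta\cap S_b$ has pure dimension $\langle\zeta-b,\rho\rangle$. Its components, for all $b$, form a basis of the irreducible $\cG$-module $V(\zeta)$.
\item[(S2)] The variety $S_b\cap S^+_{b'}$ has pure dimension $\langle b'-b,\rho\rangle$. Its components, for all $b,b'$ and up to translation by $T(\calK)$, form a basis $\{\varphi_C\}$ of $\C[\cN]$.
\end{itemize}
In both cases $\ce_i$ acts by the rule \eqref{eq:boundary}.

The cycles in (S2) have a second boundary, in $\overline{S^+_{b'}}$. It defines operators $E_i^+$, which replace $b'$ by $b'-\alpha_i^\vee$.

\begin{lemma}\label{lem:right}
We have $\langle u,E_i^+\varphi\rangle=\langle\ce_iu,\varphi\rangle$ for $u\in U(\check{\mathfrak n})$ and $\varphi\in\C[\cN]$.
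\end{lemma}
\begin{proof}
The two boundary divisors meet properly, by (S2). Intersections with two divisors commute \cite[Theorem~2.4]{Ful98}. Separating the result by levels shows that $E_i^+$ commutes with every $E_j$. Thus $\langle u,E_i^+\varphi\rangle=\langle1,E_i^+u\varphi\rangle$. Only the component of $u\varphi$ of degree $-\alpha_i^\vee$ contributes. In that degree the unique cycle is a line, and both $E_i^+$ and $E_i$ send it to a point with multiplicity one.
\end{proof}

\subsection{Fusion at a pair of conjugate points}
For $\varphi\in\C[\cN]$, put $\varphi^\theta(n)=\varphi(\theta(n)^{-1}n)$. Orbits of unipotent groups on affine varieties are closed. So $n\mapsto\theta(n)^{-1}n$ is a closed embedding of $\cN^\theta\backslash\cN$, and the functions $\varphi^\theta$ exhaust $\C[\cN^\theta\backslash\cN]$. By Lemma~\ref{lem:right},
\begin{equation}\label{eq:twisted}
\ce_i(\varphi^\theta)=\bigl((E_i+E^+_{\tau i})\varphi\bigr)^\theta .
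\end{equation}

\begin{prop}\label{prop:fusion}
If $\psi\in\C[\cN]$ lies in $\ch H$, then so does $\psi\varphi^\theta$ for every $\varphi\in\C[\cN]$.
\end{prop}
\begin{proof}
Consider the Beilinson--Drinfeld Grassmannian over $\mathbb A^1$ whose fiber at $c$ classifies $G$-bundles on the line, trivialized away from $\{0,c,-c\}$. It is ind-projective, and its fiber at $c=0$ is $\Gr$. For $c\neq0$, the coordinates $z$, $z-c$ and $-z-c$ identify the fiber with $\Gr^3$. The bundle $\calL$, the orbits $S_\mu$ and the sections $s_\mu$ extend to this family; see \cite{MV07,BKK21}. For $c\neq0$ and $\mu=\mu_0+\mu_1+\mu_2$, the restriction of $s_\mu$ to $\overline{S_{\mu_0}}\times\overline{S_{\mu_1}}\times\overline{S_{\mu_2}}$ is a nonzero multiple of $s_{\mu_0}s_{\mu_1}s_{\mu_2}$.

Let $Z$ be a top-dimensional component of $\calF_{\mu_0}$, and let $C$ be a component of $S_b\cap S_{b'}^+$. Let $\calZ(Z,C)$ be the closure of the family
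\[
\{(L_0,L,\omega_0L)\mid L_0\in Z,\ L\in C\},\qquad c\neq0 .
\]
Since $\omega_0(S^+_{b'})=S_{-\tau b'}$, it has level $\mu=\mu_0+b-\tau b'$ and relative dimension $d(\mu)$.

For a bundle $\mathcal E$ in this family, the rational isomorphism between $\mathcal E$ and $\omega\mathcal E$ is regular away from $z=0$. At $z=0$ its relative position is at most $\lambda$. This is a closed condition. So the fiber of $\calZ(Z,C)$ at $c=0$ is a cycle of dimension $d(\mu)$ in $Y\cap\overline{S_\mu}$. By Proposition~\ref{prop:dim}, all its components have level exactly $\mu$. It therefore defines an element $Z\star C\in H_\mu$.

In particular, the divisor of $s_\mu$ on $\calZ(Z,C)$ has no component over $c=0$. By factorization, it equals
\[
\sum_i\bigl(\calZ(E_iZ,C)+\calZ(Z,E_iC)+\calZ(Z,E^+_{\tau i}C)\bigr),
\]
and the $i$-th summand has level $\mu+\alpha_i^\vee$. Intersect with the divisor $c=0$, and interchange the two divisors as in Lemma~\ref{lem:right}. This gives
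\[
E_i(Z\star C)=(E_iZ)\star C+Z\star(E_i+E^+_{\tau i})C .
\]
If $Z$ and $C$ are points, then $Z\star C$ is a point with multiplicity one. Comparing with \eqref{eq:twisted} and the Leibniz rule, we get by induction on the dimension that $\ch(Z\star C)$ is the shuffle product of $\ch Z$ and $\varphi_C^\theta$. On $\C[\cN]$, the shuffle product is the product of functions.
\end{proof}

\subsection{The isomorphism}
We need one more supply of cycles.

\begin{lemma}\label{lem:center}
There are a dominant coweight $\zeta$ and an element $h\in N_-(\calK)z^{\nu-\zeta}$ such that $h\,\bGr_\zeta\subset Y$, and $\zeta-\Lambda\in P_\tau$ extends to a character of $K$.
\end{lemma}
\begin{proof}
Suppose $\tau=\mathrm{id}$. The simple roots of $K$ are the $\alpha_i^\vee+\alpha_{i+1}^\vee$, and $\rho^\vee-2\rho_K$ is orthogonal to them. Take $\zeta=\nu$ and $h=1$.

Suppose $\tau\neq\mathrm{id}$, and put $r=\lfloor n/2\rfloor$. Then $K=\SO_n$ and $\rho^\vee-2\rho_K=(1,\dots,1)$. This is the restriction of the highest weight of $\Lambda^r\C^n$, and also of the highest weight of its dual.

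We have $\omega(g)=J\bar gJ^{-1}$ for an antidiagonal matrix $J$ with $J^2=1$. We may choose its sign so that its $(-1)$-eigenspace has dimension $r$. The map $y\mapsto J\bar y$ is a semilinear involution of $\calK^n$. If it preserves a lattice $g\calO^n$, then $g^*g\in G_\calO$.

Let $L\subset\calO^n$ be the preimage of the $(+1)$-eigenspace of $J$ on $\calO^n/z\calO^n$. The involution acts trivially on $L/z\calO^n$ and on $z\calO^n/zL$, hence on $L/zL$. So it preserves every lattice between $L$ and $z^{-1}L$.

Write $L=hG_\calO$ in $\Gr$, with $h\in N_-(\calK)z^{\mu_0}$. The lattices $L'$ between $L$ and $z^{-1}L$ with $\dim L'/L=r$ form the variety $h\Gr_{\zeta_0}$. Here $\zeta_0$ is minuscule, and $V(\zeta_0)$ is $\Lambda^r\C^n$ or its dual. This variety contains $\calO^n$, which has level $0$; thus $\mu_0+\zeta_0\geq0$. It also contains a point of level $\mu_0+\zeta_0$. Lemma~\ref{lem:gauss}, applied with $\lambda=0$, gives $\langle\mu_0+\zeta_0,\rho\rangle\leq0$. Hence $\mu_0=-\zeta_0$.

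Take $\zeta=\zeta_0+\nu$. A point of $h\bGr_\zeta$ has the form $g_1g_2G_\calO$, with $g_1G_\calO\in h\Gr_{\zeta_0}$ and $g_2\in\overline{G_\calO z^\nu G_\calO}$. Then $(g_1g_2)^*g_1g_2\in g_2^*G_\calO g_2\subset\calG_\lambda$.
\end{proof}

For a $K$-module $V$, let
\[
\Ind V=\{F:\cN\to V\text{ regular}\mid F(kn)=kF(n)\text{ for }k\in\cN^\theta\}.
\]
The group $\cN$ acts on it by right translation.

\begin{theorem}\label{thm:module}
Let $G=\PGL_n$, with either choice of $\tau$, and let $\nu$ be dominant. The operators $E_i$ define an action of $\check{\mathfrak n}$ on $H^\Gamma$, and $\ch$ induces an isomorphism of $\check{\mathfrak n}$-modules
\[
H^\Gamma\xrightarrow{\ \sim\ }\Ind V_K(\Lambda).
\]
It takes $H_\mu^\Gamma$ to the subspace of weight $\mu+\Lambda-\nu$. The sums over $\Gamma$-orbits of components form a basis of $\Ind V_K(\Lambda)$, in which each $\ce_i$ has a matrix of nonnegative integers.
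\end{theorem}
\begin{proof}
Let $\zeta$ and $h$ be as in Lemma~\ref{lem:center}. The modules $V_K(\zeta)$ and $V_K(\Lambda)$ differ by a character of $K$, so we identify them as $\cN^\theta$-modules. The highest weight covector generates the dual module under $\cN^\theta$. Pairing with it therefore embeds $\Ind V_K(\Lambda)$ in $\C[\cN]$, compatibly with right translation. Let $\mathcal B$ be the image.

Choose a $K$-equivariant projection $\mathrm{pr}:V(\zeta)\to V_K(\zeta)$ that preserves the highest weight vector. For $y\in V(\zeta)$, the function $F_y(n)=\mathrm{pr}(ny)$ lies in $\Ind V_K(\zeta)$. Its image in $\mathcal B$ is the matrix coefficient $\psi_y(n)=\langle v_\zeta^*,ny\rangle$. The $F_y$ are sections of a vector bundle on the affine variety $\cN^\theta\backslash\cN$, and they span every fiber. Hence the $\psi_y$ generate $\mathcal B$ over $\C[\cN^\theta\backslash\cN]$.

Translation by $h$ takes $S_b$ to $S_{b+\nu-\zeta}$ and preserves the boundary divisors. By (S1), it takes the components of $\bGr_\zeta\cap S_b$ to top-dimensional components of $\calF_{b+\nu-\zeta}$. Their characters are the functions $\psi_y$, with $y$ running over a basis of $V(\zeta)_b$. Proposition~\ref{prop:fusion} now gives
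\[
\mathcal B\subset\ch H=\ch H^\Gamma .
\]
The module $\Ind V_K(\Lambda)$ has character $\ch V_K(\Lambda)/\prod_{\beta\in R'_1}(1-e^{-\beta})$. By Theorem~\ref{thm:count}, $\mathcal B$ and $H^\Gamma$ have the same finite dimension in each degree. So $\ch$ maps $H^\Gamma$ bijectively onto $\mathcal B$. It intertwines $E_i$ and $\ce_i$, which proves the Serre relations for the $E_i$. The last claim holds because the divisors \eqref{eq:boundary} are effective.
\end{proof}

\subsection{Specializations}

\begin{example}[Type $\mathrm{AIII}_{2r}$]
Here $G=\PGL_{2r+1}$, the group $\Gamma$ is trivial, $K=\SO_{2r+1}$, and $\Lambda=\nu+(1,\dots,1)$. The components themselves form a basis of $\Ind V_K(\Lambda)$. For $r=1$ and $\kappa=\langle\nu,\alpha_1+\alpha_2\rangle$, the number of top-dimensional components of $\calF_{\nu-k\alpha_1^\vee}$ is the coefficient of $x^k$ in
\[
\frac{1-x^{2\kappa+3}}{(1-x)^2(1-x^2)}.
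\]
\end{example}

\begin{example}[Type $\mathrm{AIII}_{2r-1}$]
Here $G=\PGL_{2r}$, $\Gamma=\{\pm1\}$ and $K=\SO_{2r}$. The two isotypic components of $H$ correspond to the highest weights $(\Lambda_1,\dots,\Lambda_{r-1},\pm\Lambda_r)$. For $r=1$ and $\kappa=\langle\nu,\alpha_1\rangle$, the generating function of the components is $(1+x^{\kappa+1})/(1-x)$. Its coefficient of $x$ counts the components of the fiber $w=0$ of the surface $y_1^2=wy_2^2-w^\kappa$. This surface is the Coulomb branch of $\Sp(2)$ with $\kappa+1$ flavors \cite[Lemma~6.9]{BFN18}.
\end{example}

\begin{example}[Split type $E_8$]
Theorem~\ref{thm:count} applies with $K$ of type $D_8$. Exactly $135$ of the $256$ characters of $\Gamma$ occur in $H$, for every dominant $\nu$.
\end{example}

\appendix

\section{Fixed vertices}\label{app:fixed}

We prove \eqref{eq:rankone} for $i=\tau i$. We work over $\Fq$, in which $-1$ is a square. Let $\varpi=z\bar z$, so that $\Fq(\!(\varpi)\!)$ is the fixed field of the conjugation.

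\subsection{Binary hermitian forms}
Let $\delta\in\Fq(\!(\varpi)\!)$ have leading term $\delta_0\varpi^\kappa$. Let $\calH_\delta$ be the set of hermitian $2\times2$ matrices of determinant $\delta$. Let $\tilde f$ be a compactly supported $\SL_2(\calO)$-invariant function on $\calH_\delta$. For $a=\varepsilon\varpi^k$ with $\varepsilon\in\Fq^\times$, put
\[
J(k,\varepsilon)=q^{-k}\sum_{B\in\calK/a\calO}\tilde f\begin{pmatrix}(\delta+B\bar B)/a&\bar B\\B&a\end{pmatrix}.
\]
This depends only on $k$ and $\eta(\varepsilon)$, so we can write $\sum_kJ(k,\varepsilon)x^k=J^++\eta(\varepsilon)J^-$.

\begin{lemma}\label{lem:binary}
The series $(1-x)J^+$ is a Laurent polynomial, invariant under $x^k\mapsto\eta(\delta_0)x^{\kappa+1-k}$. The series $(1-x)J^-/(1-q^{-1}x)$ is a Laurent polynomial, invariant under $x^k\mapsto-x^{\kappa-k}$.
\end{lemma}
\begin{proof}
Scaling the matrices by $\varpi^j$ multiplies $J^\pm$ by $(x/q)^j$ and adds $2j$ to $\kappa$. This preserves the assertion. After scaling, the entries of a matrix generate $\calO$ or $z\calO$. The orbits are as follows; compare \cite{Jac62}.

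In the first case the matrix is equivalent to a diagonal one with a unit entry. There is one such orbit if $\kappa=0$. If $\kappa>0$ there are two, distinguished by the value of $\eta$ on a unit diagonal entry. In the second case the form is hyperbolic, $\kappa=1$ and $\eta(\delta_0)=1$. There are two such $\SL_2(\calO)$-orbits, distinguished by $B$ modulo $z^2$.

It therefore suffices to treat three functions. We use that the norm map $(\calO/z^{2l})^\times\to(\Fq[\varpi]/\varpi^l)^\times$, for $l\geq1$, has image the squares and fibers of size $2q^l$.

(1) Let $\tilde f$ be the indicator function of the integral matrices, with $\kappa\geq0$. For $k\geq0$ we count the $B\in\calO/z^{2k}$ with $B\bar B\equiv-\delta\pmod{\varpi^k}$. If $k\leq\kappa$, the condition is $B\in z^k\calO$, and there are $q^k$ solutions. If $k>\kappa$, then $B=z^\kappa u$ with $u$ a unit modulo $z^{2k-\kappa}$ whose norm is prescribed modulo $\varpi^{k-\kappa}$. There are $(1+\eta(\delta_0))q^k$ solutions. Thus
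\[
J^+=\frac{1+\eta(\delta_0)x^{\kappa+1}}{1-x},\qquad J^-=0 .
\]

(2) Let $\tilde f$ be the indicator function of a hyperbolic orbit. Then $k\geq1$ and $B=zu$, with $u$ taken modulo $z^{2k-1}$. Its constant term is prescribed, and so is its norm modulo $\varpi^k$. There are $q^{k-1}$ solutions. Thus $J^+=q^{-1}x/(1-x)$ and $J^-=0$.

(3) Let $\kappa>0$. Let $\tilde f$ be $\eta$ of a unit diagonal entry on the integral matrices that have one, and zero elsewhere. Then $J(0,\varepsilon)=\eta(\varepsilon)$. For $1\leq k\leq\kappa$, write $B=z^ku$ with $u\in\calO/z^k$. The upper left entry is congruent to $(u(0)^2+\delta\varpi^{-k})/\varepsilon$ modulo $\varpi$. Hence $J(k,\varepsilon)=\eta(\varepsilon)(1-q^{-1})$ for $1\leq k<\kappa$. Since $\sum_{y\in\Fq}\eta(y^2+\delta_0)=-1$, we get $J(\kappa,\varepsilon)=-\eta(\varepsilon)q^{-1}$. For $k>\kappa$, the upper left entry is equidistributed modulo $\varpi$ among the solutions in (1), so $J(k,\varepsilon)=0$. Thus
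\[
J^+=0,\qquad J^-=\frac{(1-q^{-1}x)(1-x^\kappa)}{1-x}.
\]
The assertion holds in each case.
\end{proof}

\subsection{The functional equation}
Let $\phi_i:\SL_2\to G$ be the root homomorphism. Put $t=a_\gamma t_\mu$ and $\delta=\alpha_i(t)$, so that $\kappa=\langle\mu,\alpha_i\rangle$ and $\eta(\delta_0)=\alpha_i(\gamma)$. The map
\[
\calH_\delta\to X,\qquad A\mapsto t\,\phi_i\bigl(\diag(\delta,1)^{-1}A\bigr)
\]
is $\SL_2(\calK)$-equivariant. It sends the matrix in the definition of $J$ to $n^*\,t\alpha_i^\vee(a^{-1})\,n$, where $n=u_{-\alpha_i}(B/a)$. Let $\tilde f$ be the pullback of $f^M$.

By \eqref{eq:levi}, $q^{\langle\mu,\rho\rangle}J(k,\varepsilon)=\Phi_f(\mu-k\alpha,\gamma')$. Here $\gamma'=\gamma$ if $\varepsilon$ is a square; otherwise $\chi(\gamma')=\chi(\gamma)\chi(\alpha_i^\vee(-1))$ for all $\chi$. Thus $J^+$ collects the characters $\chi$ for which $i$ is noncompact, and $J^-$ those for which it is compact. Since $s(\mu-k\alpha)=\mu-(\kappa-k)\alpha$, Lemma~\ref{lem:binary}, applied for all $\gamma$, gives \eqref{eq:rankone} in the first two rows of \eqref{eq:table}.

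\section{Paired vertices}\label{app:paired}

We prove \eqref{eq:rankone} for $i\neq\tau i$.

\subsection{Nonadjacent vertices}
Put $t=a_\gamma t_\mu$ and $\delta=\alpha_i(t)$. The valuation of $\delta$ is $\kappa=\langle\mu,\alpha_i+\alpha_{\tau i}\rangle$, and $s\mu=\mu-\kappa\alpha$. The $2\times2$ matrices of determinant $\delta$ map to $X$ by
\[
\bar g_2^{\,T}\diag(\delta,1)g_1\longmapsto h^*th,\qquad h=\phi_i(g_1)\phi_{\tau i}(g_2),\quad g_1,g_2\in\SL_2(\calK).
\]
The pullback $\tilde f$ of $f^M$ is invariant under $\SL_2(\calO)$ on both sides. The matrix $\diag(\delta z^{-k},z^k)$ maps to $a_\gamma t_{\mu-k\alpha_i^\vee}$, up to $T(\calO)$-equivalence. So \eqref{eq:levi} gives
\[
q^{-\langle\mu,\rho\rangle}\Phi_f(\mu-k\alpha,\gamma)=q^{-k}\sum_{B,C\in\calK/z^k\calO}\tilde f\begin{pmatrix}(\delta+BC)z^{-k}&C\\B&z^k\end{pmatrix}.
\]
By the Cartan decomposition and scaling, we may assume that $\tilde f$ is the indicator function of the integral matrices and $\kappa\geq0$. The congruence $BC\equiv-\delta\pmod{z^k}$ has $(k+1)q^k-kq^{k-1}$ solutions for $0\leq k\leq\kappa$. It has $(\kappa+1)(q^k-q^{k-1})$ solutions for $k>\kappa$. The generating function is therefore
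\[
\frac{(1-q^{-1}x)(1-x^{\kappa+1})}{(1-x)^2}.
\]
The polynomial $1-x^{\kappa+1}$ is invariant under $x^k\mapsto-x^{\kappa+1-k}$. This is the third row of \eqref{eq:table}.

\subsection{Adjacent vertices}
This case occurs only in type $A_{2r}$, where $\Gamma$ is trivial. Label the two vertices $1$ and $2$, and put $\beta=\alpha_1+\alpha_2$. Then $s=s_\beta$, and $\beta^\vee=2\alpha$ in $P_\tau$. The function $\varphi(h)=f^M(h^*h)$ on $M(\calK)$ is left invariant under $M(\calK)^\omega$ and right invariant under $M(\calO)$.

\emph{Step 1.} Let $L_2$ be the subgroup generated by $T$ and $u_{\pm\alpha_2}$. For $h\in L_2(\calK)$, put
\[
\varphi_1(h)=\sum_{b,c\in\calK/\calO}\varphi\bigl(h\,u_{-\alpha_1}(c)u_{-\beta}(b)\bigr).
\]
The element $u_{\alpha_2}(c)u_{-\alpha_1}(-\bar c)$ is fixed by $\omega$. The group $u_{-\alpha_1}(\calK)u_{-\beta}(\calK)$ is normalized by $L_2(\calK)$. Hence $\varphi_1$ is left invariant under $u_{\alpha_2}(\calK)$.

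If $b$ has a pole of order $k>0$, then $u_{-\alpha_2}(b)\in u_{\alpha_2}(\calK)z^{k\alpha_2^\vee}L_2(\calO)$. So \eqref{eq:levi} becomes
\[
q^{-\langle\mu,\rho\rangle}\Phi_f(\mu)=\sum_{b\in\calK/\calO}\varphi_1(z^\mu u_{-\alpha_2}(b))
=\varphi_1(z^\mu)+\sum_{k\geq1}(q-1)q^{k-1}\varphi_1(z^{\mu+k\alpha_2^\vee}).
\]
It follows that $q^{\langle\mu,\rho\rangle}\varphi_1(z^\mu)$ depends only on the image of $\mu$ in $P_\tau$, and that
\begin{equation}\label{eq:GK}
\Phi(f)=\frac{1-q^{-1}x}{1-x}\,\Psi,\qquad\Psi=\sum_{\mu\in P_\tau}q^{\langle\mu,\rho\rangle}\varphi_1(z^\mu)e^\mu .
\end{equation}

\emph{Step 2.} Let $L_\beta$ be generated by $T$ and $u_{\pm\beta}$. It is $\omega$-stable, and it normalizes the $\omega$-stable vector group $U=u_{-\alpha_1}(\calK)u_{\alpha_2}(\calK)$. For $h\in L_\beta(\calK)$, put
\[
\varphi_2(h)=\int_\calK\varphi(u_{-\alpha_1}(c)h)\,dc=\int_{U^\omega\backslash U}\varphi(uh)\,du,
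\]
where $\calO$ has volume one. Then
\begin{equation}\label{eq:unfold}
\varphi_1(z^\mu)=q^{-\langle\mu,\alpha_1\rangle}\sum_{b\in\calK/\calO}\varphi_2(z^\mu u_{-\beta}(b)).
\end{equation}

Let $L^1=\phi_\beta(\SL_2(\calK))T(\calO)$. Its $\omega$-fixed elements preserve the measure on $U^\omega\backslash U$. So for $h\in z^\mu L^1$, the value $\varphi_2(h)$ depends only on $h^*h$.

On $\phi_\beta(\SL_2)$, the map $*$ is the conjugate transpose up to conjugation by $\diag(\pm1,1)$. As in Appendix~\ref{app:fixed}, we therefore obtain a compactly supported $\SL_2(\calO)$-invariant function on $\calH_\delta$, with $\delta=\pm\varpi^{\langle\mu,\beta\rangle}$. In particular $\eta(\delta_0)=1$. For every $\varepsilon\in\Fq^\times$ we have $\beta^\vee(\varepsilon)=\alpha_1^\vee(\varepsilon)^*\alpha_1^\vee(\varepsilon)$, with $\alpha_1^\vee(\varepsilon)\in T(\calO)$. This shows that the function is defined on all of $\calH_\delta$, and that $J^-=0$.

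At the level $\mu-k\beta^\vee$, the powers of $q$ in \eqref{eq:GK} and \eqref{eq:unfold} combine to a constant times $q^{-k}$. Thus $\Psi$, restricted to $\mu+\mathbb Z\beta^\vee$, is a constant multiple of $e^\mu J^+(x^2)$. By Lemma~\ref{lem:binary}, $(1-x^2)\Psi$ has finite support on each line parallel to $\alpha$, and it is invariant under $e^\mu\mapsto e^{s\mu-2\alpha}$. Consequently
\[
d_{1,s}^{-1}\Phi(f)=(1-x)\cdot(1-x^2)\Psi
\]
is invariant under $e^\mu\mapsto-e^{s\mu-3\alpha}$. This is the last row of \eqref{eq:table}, and it completes the proof of \eqref{eq:rankone}.

\end{document}
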